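\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\s}{\mathbf s}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Sharp spectral bounds for kernel matrices:\\ Beyond the relative rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
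Stankewitz and Wahl bounded the eigenvalues and eigenvectors of a kernel matrix under a local Weyl law and a relative rank condition. In the same setting, we prove sharper bounds under a weaker condition. For every prescribed spectrum, our eigenvector rate is the exact worst-case rate up to constants. The relative rank is replaced by a variance term and two bias terms, and we show that each of the three is needed. For the heat kernel on the sphere in dimension $d\ge5$, the mean squared error of a fixed eigenspace is of order $1/(nt^{d/2})$ down to the threshold $nt^{d/2}\asymp\log n$, below which convergence fails. The earlier bound required $nt^{d/2+1}\gtrsim\log n$.
\end{abstract}

\section{Introduction}

Kernel principal component analysis, spectral clustering and manifold learning use a few eigenvectors of a kernel matrix as coordinates for the data. Their analysis compares the matrix with the kernel integral operator, a problem that goes back to Koltchinskii and Gin\'e \cite{K98,KG00}. Relative bounds for the eigenvalues can be found in \cite{B06,A18}.

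The work closest to ours is that of Stankewitz and Wahl \cite{SW26}. Building on relative perturbation theory \cite{JW23,W19}, they control eigenvalues and eigenvectors together, allowing large multiplicities and assuming only a local Weyl law for the eigenfunctions. Bae and Polonik \cite{BP26} refine the deterministic expansions and extend them to general sets of eigenvalues. These arguments need a weighted norm of the perturbation to be small. In \cite{SW26} this leads to the condition $(\mu_r/g_r)\mathbf r_r\log n\le cn$, where $\mu_r$ is the eigenvalue of interest, $g_r$ its gap and $\mathbf r_r$ its relative rank.

Much of the perturbation, however, moves neighbouring eigenvalues by the same amount and leaves the eigenvectors alone. Such a shift is familiar from spiked covariance models \cite{P07}. Dinh, Le and Ho \cite{DLH26} recently separated it from the remainder for a leading block of bounded size, assuming eighth moments and concentration of all quadratic forms of the features. A local Weyl law provides neither property, and the answer for kernels is different: after the shift is removed, two further bias terms remain.

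This paper identifies these terms and the correct variance term. The resulting theorem contains \cite[Theorem 2.6]{SW26}, bounds every eigenvalue of a block rather than their average, and comes with matching lower bounds for the eigenvectors. Our main example is the heat kernel on the sphere, where symmetry removes the bias altogether. For graph Laplacians, results for very sparse graphs are known \cite{AV23}. There the constant vector is an exact eigenvector, whereas in the kernel matrix the random degrees act as a potential that can be much larger than the spectral gap.

The proofs use no perturbation series. They combine leave-one-out identities, as in the theory of deterministic equivalents \cite{MS24}, with a bootstrap in the spirit of local laws for random matrices \cite{ESY09}. Formal expansions of the self-energy of kernel matrices appear in physics \cite{G10}. For the sphere we also use the landscape function of \cite{FM12,ADFJM19}.

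Section \ref{sec:main} states the main results and Section \ref{sec:ex} treats two examples. The probabilistic estimates are proved in Section \ref{sec:prob}, the main results in Section \ref{sec:proofs}, and the theorem on the sphere in Section \ref{sec:sphere}.

\section{Sharp spectral concentration for kernel matrices}\label{sec:main}

\subsection{Problem setup}

Let $n\ge2$ and $K=(n^{-1}k(X_i,X_l))_{i,l\le n}$. Our assumptions are those of \cite{SW26}.

\begin{assumption}[Data and kernel]\label{a1}
The $X_i$ are i.i.d.\ with law $P$ on a Polish space $\mathcal X$. The kernel $k$ is continuous, symmetric and positive semidefinite, and $\int k(x,x)P(dx)<\infty$.
\end{assumption}

We replace $\mathcal X$ by the support of $P$ and identify kernels with their integral operators on $L^2(P)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $k$, with orthonormal eigenfunctions $\phi_j$. Let $\mu_1>\mu_2>\cdots$ be the distinct values, $I_s=\{j:\lambda_j=\mu_s\}$ and $m_s=|I_s|$. Mercer's theorem gives
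\[
k=\sum_s\mu_s\Pi_s,\qquad \Pi_s(x,y)=\sum_{j\in I_s}\phi_j(x)\phi_j(y).
\]

\begin{assumption}[Local Weyl law]\label{a2}
For some $L\ge1$, we have $\Pi_s(x,x)\le Lm_s$ for all $s$ and $x$.
\end{assumption}

Let $\widehat\lambda_1\ge\dots\ge\widehat\lambda_n$ and $\widehat v_1,\dots,\widehat v_n$ be the eigenvalues and orthonormal eigenvectors of $K$. Fix $r$. As in \cite{SW26}, the eigenvector error is
\[
\ell_r=\inf_{O\in O(m_r)}\frac{\|\widehat VO-\Phi\|_\HS}{\sqrt{m_r}},\qquad
\widehat V=(\widehat v_j)_{j\in I_r},\qquad \Phi=\big(n^{-1/2}\phi_j(X_i)\big)_{i\le n,\,j\in I_r}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(P)$, $P_n$ for the empirical measure, and $Q$ for the orthogonal projection onto $(\operatorname{ran}\Phi)^\perp$.

\subsection{Relative ranks and the eigenvalue shift}

Let $g_r=\min(\mu_{r-1}-\mu_r,\mu_r-\mu_{r+1})$, with $\mu_0=\infty$. A finite spectrum is padded with zeros.

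\begin{definition}[Relative ranks of order $p$]
For $s\ne r$ put $a_s=\mu_s/(\mu_r-\mu_s)$, and let
\[
\s_p=m_r+\sum_{s\ne r}m_s|a_s|^p,\qquad \kappa_r=\frac{\mu_r}{g_r}.
\]
Let $\bar\kappa_r\in[1,\kappa_r]$ be the root mean square of the $m_r$ largest of the numbers $\mu_r/|\mu_r-\lambda_j|$, $j\notin I_r$.
\end{definition}

The shift and the bias are described by
\[
\theta_r=1+\frac1n\sum_{s\ne r}m_sa_s,\qquad
\omega_r=\sup_x\frac1n\Big|\sum_{s\ne r}a_s\big(\Pi_s(x,x)-m_s\big)\Big|,\qquad
\beta_r=\omega_r+\Big(\frac{\s_{3/2}}n\Big)^2.
\]
We always have $\omega_r\le L\s_1/n$ and $\s_{3/2}^2\le\s_1\s_2$. If $L=1$, then $\Pi_s(x,x)\equiv m_s$ and $\omega_r=0$. This is the case for every invariant kernel on a compact homogeneous space.

\subsection{Main results}

\begin{theorem}[Upper bounds]\label{thm:main}
Let Assumptions \ref{a1} and \ref{a2} hold and let $\gamma\ge1$. There are $c,C>0$, depending only on $\gamma$ and $L$, with the following property. Suppose that
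\begin{equation}\label{cond}
\s_1+\s_2+m_r\kappa_r^2\le c\frac n{\log n}\qquad\text{and}\qquad\kappa_r\beta_r\le c.
\end{equation}
Then
\begin{equation}\label{ms}
(\E\ell_r^2)^{1/2}\le C\Big(\sqrt{\frac{\s_2}n}+\bar\kappa_r\beta_r\Big),
\end{equation}
and with probability at least $1-n^{-\gamma}$,
\begin{align}
\max_{j\in I_r}\Big|\frac{\widehat\lambda_j}{\mu_r}-\theta_r\Big|&\le C\Big(\sqrt{\frac{m_r\log n}n}+\beta_r\Big),\label{eva}\\
\ell_r&\le C\Big(\sqrt{\frac{\s_2\log n}n}+\frac{\s_1\log n}n+\bar\kappa_r\beta_r\Big).\label{eve}
\end{align}
\end{theorem}

For comparison, let $\mathbf r_r=m_r\kappa_r+\sum_{s\ne r}m_s|a_s|$ and $\mathbf q_r=\sum_{s\ne r}m_s\mu_r\mu_s/(\mu_r-\mu_s)^2$. Theorem 2.6 of \cite{SW26} assumes $\kappa_r\mathbf r_r\le cn/\log n$. It bounds the root mean square of $(\widehat\lambda_j/\mu_r-1)_{j\in I_r}$ and the error $\ell_r$, respectively, by constant multiples of
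\[
\sqrt{\frac{m_r\log n}n}+\frac{\mathbf r_r\log n}n\qquad\text{and}\qquad
\sqrt{\frac{(\mathbf q_r+\mathbf r_r)\log n}n}+\frac{\kappa_r\mathbf r_r\log n}n.
\]
We have $\s_1\le\mathbf r_r$, $\s_2\le\mathbf q_r+\mathbf r_r$ and $\s_2+m_r\kappa_r^2\le3\kappa_r\mathbf r_r$. Moreover, $\beta_r\le(L+1)\s_1/n$ whenever $\s_2\le n$. Hence Theorem \ref{thm:main} implies that result. For $L=1$, the product $\kappa_r\mathbf r_r/n$ is replaced by $\kappa_r(\s_{3/2}/n)^2$.

\begin{theorem}[Lower bounds]\label{thm:lower}
The following statements hold with absolute constants, for $c$ small enough.
\begin{itemize}
\item[(i)] For every kernel with $L=1$ and every $r\ge2$ satisfying \eqref{cond} and $\kappa_r\s_1\le n$, we have $\E\ell_r^2\asymp\s_2/n$.
\item[(ii)] For every summable spectrum $(\mu_s,m_s)$ and every $r$, there is a kernel with this spectrum and $L=4$ such that
\[
(\E\ell_r^2)^{1/2}\asymp\sqrt{\frac{\s_2}n}+\bar\kappa_r\frac{\s_1}n
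\]
for all $n$ satisfying the first condition in \eqref{cond} and $\kappa_r\s_1\le cn$.
\item[(iii)] For every $A>0$ there are kernels, depending on $n$, with $L=1$ and the following properties for $r=1$. We have $\s_1+\s_2+m_1\kappa_1^2=O(n^{5/6})$ and $\bar\kappa_1\beta_1=\kappa_1\beta_1\to A$, while $\Prob(\ell_1\ge\min(A,1)/10)\to1$.
\end{itemize}
\end{theorem}

Part (ii) and \eqref{ms} determine the worst-case rate for each spectrum and each fixed $L\ge4$, in a range of $n$ that contains that of \cite{SW26}. One might hope that for $L=1$ the first condition in \eqref{cond} suffices. Part (iii) disproves this. We do not claim that \eqref{cond} is necessary for each individual kernel; Theorem \ref{thm:sphere} shows that it is not.

The proof has a deterministic and a probabilistic step. Normalize $\mu_r=1$ and let $K^\circ$ be the kernel matrix of $k^\circ=k-\Pi_r$, so that $K=K^\circ+\Phi\Phi^\top$. Put $m=m_r$ and $p_r=\sum_{s<r}m_s$.

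\begin{proposition}[Deterministic bounds]\label{prop:det}
Let $\|\Phi^\top\Phi-I\|_\op\le1/2$ and $0<\delta\le1$. Suppose that $K^\circ$ has exactly $p_r$ eigenvalues above $\theta$ and none in $[\theta-\delta,\theta+\delta]$, and that $Y=(\theta-K^\circ)^{-1}\Phi$ satisfies $\|I-\Phi^\top Y\|_\op\le\tau\le\delta/4$. Then $|\widehat\lambda_j-\theta|\le2\tau$ for $j\in I_r$, and
\begin{align}
\sqrt m\,\ell_r&\le3\|Y-\Phi\|_\HS+\|\Phi^\top\Phi-I\|_\HS,\label{det1}\\
(4+\|Y\|_\op)\sqrt m\,\ell_r&\ge\|Q(Y-\Phi)\|_\HS+\|\Phi^\top\Phi-I\|_\HS.\label{det2}
\end{align}
\end{proposition}

For the second step, consider $\theta\in\mathbb R$ and a trace class kernel $k'=\sum_s\mu_s'\Pi_s$ with $\mu'_s\ge0$ and $\mu_s'\ne1$. Let $K'$ be its kernel matrix. With $a'_s=\mu_s'/(1-\mu_s')$ and $\s'_p=m+\sum_sm_s|a_s'|^p$, set
\begin{gather*}
G=\sum_sa'_s\Pi_s,\qquad D(x)=1-\theta+\frac{G(x,x)}n,\qquad \omega=\|D\|_\infty,\qquad \kappa=1\vee\max_s|a'_s|,\\
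R=L(\s_1'+\s_2'),\qquad V=L\s'_2,\qquad W=(L\s'_{3/2})^2,\qquad\beta=\omega+\frac W{n^2},\qquad\epsilon=\sqrt{\frac Rn}+\kappa\beta.
\end{gather*}

\begin{proposition}[Probabilistic bounds]\label{prop:prob}
There are $c,C>0$, depending only on $\gamma$ and $L$, such that the following holds if $R\log n\le cn$ and $\kappa\beta\le c$. There is an event $\Omega$, possibly on an extended probability space, with $\Prob(\Omega)\ge1-n^{-\gamma}$ and these properties.
\begin{itemize}
\item[(i)] On $\Omega$, the matrix $\theta-K'$ is invertible and has exactly $\sum_{s:\mu_s'>1}m_s$ negative eigenvalues.
\item[(ii)] Let $k'=k^\circ$ and $Y=(\theta-K^\circ)^{-1}\Phi$. On $\Omega$,
\begin{equation}\label{hp}
\|Y-\Phi\|_\HS\le C\sqrt m\Big(\sqrt{\frac{V\log n}n}+\frac{R\log n}n+\bar\kappa_r\beta\Big).
\end{equation}
With $T_{ij}=n^{-1/2}\big(n^{-1}\sum_{l\ne i}G(X_i,X_l)\phi_j(X_l)+[(I+G)(D\phi_j)](X_i)\big)$, we have
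\begin{equation}\label{exp}
\big(\E\|Y-\Phi-T\|_\HS^2\one_\Omega\big)^{1/2}\le C\sqrt m\,\mathrm{rem},\qquad
\mathrm{rem}=\epsilon\Big(\sqrt{\frac Vn}+\bar\kappa_r\omega\Big)+\bar\kappa_r\frac W{n^2}.
\end{equation}
\end{itemize}
\end{proposition}

\section{Two examples}\label{sec:ex}

\subsection{Example 1: The sphere down to the connectivity threshold}

Let $P$ be the volume measure on the $d$-dimensional sphere of volume one, and let $k=k_t$ be the heat kernel. Then $L=1$, $\mu_s=e^{-t\nu_s}$ and $m_s\asymp s^{d-1}$, where $\nu_s$ is a constant multiple of $(s-1)(s+d-2)$; see \cite[Section 3.1]{SW26}.

Let $d\ge5$ and $tr^2\le1$. We have $|a_s|\lesssim1+(t|s^2-r^2|)^{-1}$, with an extra factor $e^{-cts^2}$ for $s>2r$. Summation gives
\[
\kappa_r\lesssim\frac1{tr},\qquad\s_1+\s_2+m_r\kappa_r^2\lesssim t^{-d/2}+\frac{r^{d-3}}{t^2},\qquad\s_{3/2}\lesssim t^{-d/2}+\frac{r^{d-1}}{(tr)^{3/2}}.
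\]
Thus Theorem \ref{thm:main} yields
\[
(\E\ell_r^2)^{1/2}\le C_d\Big(\sqrt{\frac1{nt^{d/2}}+\frac{r^{d-3}}{nt^2}}+\frac1{n^2t^{d+1}r}\Big),
\]
provided that the first term is at most $c_d/\sqrt{\log n}$ and the second at most $c_d$. In \cite[Corollary 3.6]{SW26}, the second term is $\log n/(nt^{d/2+1}r)$. For fixed $r$, it can be removed entirely.

\begin{theorem}[The sphere at the threshold]\label{thm:sphere}
Fix $d,r\ge1$ and let $0<t\le1/2$. Put $v=t^{-2}$ for $d\le3$, $v=t^{-2}\log(1/t)$ for $d=4$, and $v=t^{-d/2}$ for $d\ge5$. There are $c,C>0$, depending only on $d$ and $r$, such that the following holds.
\begin{itemize}
\item[(i)] If $v\log n\le cn$, then $\E\ell_r^2\le Cv/n$, and with probability at least $1-n^{-2}$,
\[
\max_{j\in I_r}\Big|\frac{\widehat\lambda_1-\widehat\lambda_j}t-\nu_r\Big|\le C\Big(t+\sqrt{\frac{v\log n}n}\Big).
\]
If $d\ge5$, then also $\E\ell_r^2\ge cv/n$.
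\item[(ii)] If $n\to\infty$ and $1\le nt^{d/2}=o(\log n)$, then $\ell_r\to\sqrt2$ in probability.
\end{itemize}
\end{theorem}

For $d\ge5$, both the eigenvector rate and the order of the threshold are therefore sharp.

\subsection{Example 2: Wavelet priors}

The kernel of \cite[Section 3.2]{SW26} has $m_s=2^s$ and $\mu_s=2^{-s(2\alpha-1)}$ for $0\le s\le S$, where $2^S\asymp n^{1/(2\alpha+1)}$. Here $L$ and $\kappa_r$ are bounded. For $\alpha>3/4$ we have $\s_2\asymp2^r$ and $\s_1\lesssim2^S\lesssim n^{2/5}$. For large $n$, \eqref{ms} gives $\E\ell_r^2\lesssim2^r/n$ at every level $r\le S$. If $\alpha<1$ and $r$ is fixed, then $\mathbf r_r\asymp2^{(2-2\alpha)S}$, so the gain over the earlier bound is a power of $n$.

\section{Proofs of the probabilistic estimates}\label{sec:prob}

We prove Proposition \ref{prop:prob}. Constants hidden in $\lesssim$ depend only on $\gamma$ and $L$, and $c$ is chosen last.

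\subsection{A local concentration lemma}

Let $\mathbf X$ have independent coordinates. Let $f^{(i)}$ be the value of $f(\mathbf X)$ after replacing $X_i$ by an independent copy $X_i'$, and put $\mathcal V(f)=\sum_i\E[(f-f^{(i)})_+^2\mid\mathbf X]$. By \cite[Corollary 3]{BLM03}, if $\mathcal V(f)\le\varsigma^2$ almost surely, then $\Prob(f>\E f+u)\le e^{-u^2/(4\varsigma^2)}$. We need a version in which this bound is known only on a good set.

\begin{lemma}[Local concentration]\label{lem:conc}
Let $(f_\alpha)_{\alpha\in\mathcal A}$ be finitely many functions of $\mathbf X$ with values in $[0,\infty]$, and let $Z=\max_\alpha f_\alpha$. Suppose that, wherever $Z\le3$, a change of one coordinate increases $Z$ by at most $1$, and $\mathcal V(f_\alpha)\le\varsigma^2$ for all $\alpha$. If $\Prob(Z>1)\le1/20$ and $\Prob(f_\alpha>1/20)\le1/20$ for all $\alpha$, then
\[
\Prob(Z>1/4)\le|\mathcal A|\exp\big(-1/(400\varsigma^2)\big).
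\]
\end{lemma}

\begin{proof}
Let $g=\min\{1,\max(f_\alpha,Z-1)\}$, so that $\E g\le3/20$. Where $Z>3$, every change of one coordinate leaves $Z>2$, so $\mathcal V(g)=0$. Where $Z\le3$, the inner maximum equals $f_\alpha$ or some $f_{\alpha'}-1$. A decrease of $g$ is at most the decrease of that function, so $\mathcal V(g)\le\varsigma^2$. Apply the cited inequality with $u=1/10$ and a union bound.
\end{proof}

\subsection{Reduction to a finite space and resolvent identities}

For all $x$,
\begin{equation}\label{norms}
\|G\|_\op\le\kappa,\qquad\|G(\cdot,x)\|_\infty\le R,\qquad\|G(\cdot,x)\|_2^2\le V,\qquad\|G(\cdot,x)\|_3^3\le W.
\end{equation}
Indeed, give the index $s$ mass $Lm_s$. The map $(b_s)\mapsto\sum_sb_s\Pi_s(\cdot,x)$ is a contraction from $\ell^1$ to $L^\infty$ and from $\ell^2$ to $L^2$, hence from $\ell^{3/2}$ to $L^3$ by the Riesz--Thorin theorem. The definitions also give
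\begin{equation}\label{rel}
1\le\kappa^2\le V\le R,\qquad V^2\le\kappa W,\qquad V^{3/2}\le W.
\end{equation}

We first make the space finite. Draw $M=n^{C_0}$ independent points from $P$, where $C_0=C_0(\gamma)$ is a large integer, and let $\widetilde P$ be their empirical measure. Drawing $n$ of them without replacement gives a sample from $P$. Drawing with replacement gives a sample from $\widetilde P$. The two draws can be coupled to agree with probability at least $1-n^2/M$.

Let $\xi=(|a'_s|^{1/2}\phi_j)_{j\in I_s,\,a_s'\ne0}$ and let $J$ be the diagonal operator of the signs of the $a'_s$. Put $A=\int\xi\otimes\xi\,dP$ and $E=\int\xi\otimes\xi\,d(\widetilde P-P)$. Then $G(x,y)=\langle\xi(x),J\xi(y)\rangle$ and $\E\|E\|_\HS^2\le R^2/M$. If $\|E\|_\op<1$, then $J-uE$ is invertible for $u\in[0,1]$. In that case $k'$ has the same number of eigenvalues above $1$ on $L^2(\widetilde P)$ as on $L^2(P)$, and the kernel of $(I-k')^{-1}k'$ on $L^2(\widetilde P)$ is
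\[
\widetilde G(x,y)=\langle\xi(x),(J-E)^{-1}\xi(y)\rangle.
\]
Its non-zero eigenvalues are those of $(A+E)^{1/2}(J-E)^{-1}(A+E)^{1/2}$. Define $\widetilde D$ from $\widetilde G$, and in case (ii) put $F_j=(I+\widetilde G)\phi_j$ for $j\in I_r$.

Apply Markov's inequality to $E$, and Hoeffding's inequality with a union bound over the $M$ points to the averages of $|G(\cdot,x)|^2$, $|G(\cdot,x)|^3$, $G(\cdot,x)\phi_j$, $G(\cdot,x)D\phi_j$ and $\phi_j\phi_l$. All these functions are bounded by $n^3$. With probability at least $1-n^{-\gamma-1}$, the following hold up to errors $n^{-30}$, uniformly over the $M$ points:
\begin{itemize}
\item $\widetilde G=G$, the two operators have the same singular values, and $\widetilde G$ satisfies \eqref{norms} with respect to $\widetilde P$;
\item in case (ii), $F_j=\phi_j$, $\widetilde GF_j=0$, $(I+\widetilde G)(\widetilde DF_j)=(I+G)(D\phi_j)$, and the $F_j$ are orthonormal in $L^2(\widetilde P)$.
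\end{itemize}
These errors are negligible in \eqref{hp} and \eqref{exp}. We condition on the $M$ points, drop the tildes, and replace $(\kappa,R,V,W)$ by $(2\kappa,4R,4V,8W)$. From now on $|\mathcal X|\le n^{C_0}$, and \eqref{norms} and \eqref{rel} hold.

For a measure $\pi$, let $G\pi$ be the operator $f\mapsto\int G(\cdot,y)f(y)\pi(dy)$. We have
\[
I-k'\pi=(I-k'P)\big(I-G(\pi-P)\big).
\]
Call $\pi$ \emph{admissible} if it is joined to $P$ by a path of non-negative measures along which this operator is invertible. Then $k'\pi$ and $k'P$ have equally many eigenvalues above $1$. Claim (i) thus follows once we show that
\[
\rho=w\sum_{i\le n}\delta_{X_i},\qquad w=\frac1{n\theta},
\]
is admissible. Note that $|\theta-1|\le\omega+R/n$ is small.

For admissible $\pi$ and a function $F$, put $F_\pi=(I-G(\pi-P))^{-1}F$. The choice $F=G(\cdot,x)$ defines a symmetric kernel $G_\pi(\cdot,x)$. The resolvent identity reads
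\begin{equation}\label{res}
F_{\pi'}=F_\pi+G_\pi(\pi'-\pi)F_{\pi'}.
\end{equation}
Suppose that $\pi$ is admissible, $\pi'\ge0$ and $\eta=\|G_\pi\|_\infty\,|\pi'-\pi|(\mathcal X)\le1/2$. A Neumann series shows that $\pi'$ is admissible and $\|F_{\pi'}\|_\infty\le2\|F_\pi\|_\infty$. For any seminorm, \eqref{res} then gives
\begin{equation}\label{stab}
\max_x\|(G_{\pi'}-G_\pi)(\cdot,x)\|\le2\eta\max_x\|G_\pi(\cdot,x)\|.
\end{equation}
If moreover $\pi'=\pi+w(\delta_{y'}-\delta_y)$, then evaluating \eqref{res} at $y$ and $y'$ gives
\begin{equation}\label{swap}
\|F_{\pi'}-F_\pi\|\le2w\big(|F_\pi(y)|+|F_\pi(y')|\big)\max_x\|G_\pi(\cdot,x)\|.
\end{equation}
Finally, define
\[
D_\pi(y)=1-\theta+\frac{G_\pi(y,y)}n,\qquad U_\pi=\frac{D_\pi}{1-D_\pi},\qquad\psi_\pi=(1+U_\pi)F_\pi.
\]
Solving \eqref{res} for one added point gives
\begin{equation}\label{one}
F_{\pi+w\delta_y}=F_\pi+\frac1nG_\pi(\cdot,y)\psi_\pi(y),\qquad\theta^{-1}F_{\pi+w\delta_y}(y)=\psi_\pi(y).
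\end{equation}

\subsection{Mean and variance of the resolvent}

For a kernel $H$, let
\[
\|H\|_*=\max_x\max\Big\{\frac{\|H(\cdot,x)\|_\infty}R,\frac{\|H(\cdot,x)\|_2}{V^{1/2}},\frac{\|H(\cdot,x)\|_3}{W^{1/3}}\Big\}.
\]
In the next lemma, $G_\pi$ and $F_\pi$ are set to zero unless $\pi$ is admissible and $\|G_\pi\|_*\le5$. Put $\sigma=\rho-w\delta_{X_n}$.

\begin{lemma}[Moment bounds]\label{lem:mom}
Suppose that $\epsilon$ is small and that, with probability at least $1-n^{-100}$, $\rho$ is admissible and $\|G_\rho-G\|_*\le1$. Then, for all $x,y$,
\begin{equation}\label{mom1}
\E\Big[\frac{|(G_\sigma-G)(x,y)|^2}{R^2}+\frac{\|(G_\sigma-G)(\cdot,x)\|_2^2}V+\frac{\|(G_\sigma-G)(\cdot,x)\|_3^2}{W^{2/3}}\Big]\lesssim\epsilon^2.
\end{equation}
Let $\|F\|_2\le2$ and $\|F\|_\infty\le n$. Put $BF=\E[U_\sigma F_\sigma]$ and $\Lambda F=n^{-1}\sum_{i<n}(G(\cdot,X_i)F(X_i)-GF)$. Then
\begin{gather}
\|BF-DF\|_2\lesssim\epsilon\omega+W/n^2,\qquad\E\|F_\sigma-F-GBF\|_2^2\lesssim V/n,\label{mom2}\\
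\E\|\psi_\sigma-F-\Lambda F-(I+G)BF\|_2^2\lesssim\epsilon^2V/n.\label{mom3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma_i=\sigma-w\delta_{X_i}$. By \eqref{stab}, none of $\rho,\sigma,\sigma_i$ is affected by the truncation outside an event of probability $n^{-100}$. By \eqref{res} with $\pi'=P$, all truncated functions $F_\pi$ are $O(n^2)$. Using \eqref{one} inside the expectations below therefore causes errors $O(n^{-20})$. These are absorbed by the stated bounds, and we omit them. We always have $|U_\pi|\lesssim\omega+R/n\lesssim\epsilon$. Write $\mathsf a^2=\E\|F_{\sigma_1}\|_2^2$.

\emph{Step 1: Variances.} For martingale differences in $L^p$, $p\ge2$, one has $\E\|\sum_id_i\|_p^2\le(p-1)\sum_i\E\|d_i\|_p^2$ \cite{P94}. This gives the Efron--Stein inequality in $L^2$ and, up to a constant, in $L^3$. Since $X_i$ is independent of $\sigma_i$, \eqref{one} yields
\begin{equation}\label{var}
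\E\|F_\sigma-\E F_\sigma\|_2^2\le\sum_{i<n}\E\|F_\sigma-F_{\sigma_i}\|_2^2\lesssim\mathsf a^2\frac Vn.
\end{equation}
The same bound holds in $L^3$ with $W^{2/3}$ in place of $V$, and at a fixed point with $R^2$ in place of $V$. Also $|D_\sigma(y)-D_{\sigma_i}(y)|\lesssim n^{-2}G_{\sigma_i}(y,X_i)^2$, and likewise for $U$. Hence
\begin{equation}\label{varU}
\Var D_\sigma(y)+\Var U_\sigma(y)\lesssim n^{-3}\min(RW,R^2V).
\end{equation}

\emph{Step 2: A covariance.} Let $\sigma_i'$ be $\sigma_i$ with $X_{i+1},\dots,X_{n-1}$ replaced by independent copies. Decomposing both variables into martingale differences gives
\[
\Cov(U_\sigma(x),F_\sigma(x))=\sum_{i<n}\E\Cov_{y\sim P}\big(U_{\sigma_i+w\delta_y}(x),F_{\sigma_i'+w\delta_y}(x)\big).
\]
Subtract $U_{\sigma_i}(x)$ and $F_{\sigma'_i}(x)$, which do not depend on $y$. By \eqref{one}, the absolute value is at most a constant times
\[
\frac1{n^3}\sum_{i<n}\E\int\big(G_{\sigma_i}(x,y)^2+V\big)\,|G_{\sigma_i'}(x,y)|\,|F_{\sigma'_i}(y)|\,P(dy).
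\]
The kernel acting on $|F_{\sigma'_i}|$ is symmetric. By H\"older's inequality its row integrals are $\lesssim W+V^{3/2}\lesssim W$. Schur's test gives
\begin{equation}\label{cov}
\|BF-\E U_\sigma\,\E F_\sigma\|_2\lesssim\mathsf aW/n^2.
\end{equation}

\emph{Step 3: The mean.} By \eqref{one} and exchangeability, $\E[G\rho F_\rho]=G\E\psi_\sigma$ and $\E F_\rho=\E F_\sigma+q$, where $q=n^{-1}\E[G_\sigma\psi_\sigma]$. Taking expectations in $F_\rho=F+G(\rho-P)F_\rho$, we obtain
\begin{equation}\label{mean}
\E F_\sigma-F=GBF-(I+G)q,\qquad\|q\|_\infty\lesssim\mathsf a\sqrt V/n.
\end{equation}
Let $u=\|\E U_\sigma\|_\infty$ and $\beta'=u+W/n^2+\sqrt V/n$. By \eqref{norms}, \eqref{cov} and \eqref{mean},
\begin{equation}\label{bias}
\|\E F_\sigma-F\|_2\lesssim\mathsf a\kappa\beta',\qquad\|\E F_\sigma-F\|_\infty\lesssim\mathsf a\sqrt V\beta'.
\end{equation}

\emph{Step 4: Closing the bounds.} First take $F=G(\cdot,x)/\sqrt V$. Then $\mathsf a\le5$ by the truncation, so $\|\E G_\sigma-G\|_\infty\lesssim V\beta'$. Expand $z/(1-z)$ to second order at $\E D_\sigma(y)$. With \eqref{varU} and $V^{3/2}\le W$, this gives
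\[
\|\E U_\sigma-D\|_\infty\lesssim\omega^2+\frac{V\beta'}n+\frac{RW}{n^3}\lesssim\omega^2+\frac Vnu+\frac W{n^2}.
\]
As $V/n$ is small, it follows that
\begin{equation}\label{u}
u\lesssim\beta,\qquad\|\E U_\sigma-D\|_\infty\lesssim\epsilon\omega+W/n^2,\qquad\kappa\beta'\lesssim\epsilon.
\end{equation}
Using $\|f\|_3^3\le\|f\|_2^2\|f\|_\infty$, \eqref{bias} and \eqref{rel}, we get
\[
\|(\E G_\sigma-G)(\cdot,x)\|_3^3\lesssim\kappa^2\beta'^3V^2\le(\kappa\beta')^3W.
\]
Together with Step 1 and \eqref{bias}, this proves \eqref{mom1}.

For general $F$, \eqref{var} and \eqref{bias} now give $\mathsf a\le2+C\epsilon\mathsf a$. Thus $\mathsf a\le3$, and \eqref{mom2} follows from \eqref{var} and \eqref{cov}--\eqref{u}. By \eqref{mean}, the function in \eqref{mom3} equals
\[
(F_\sigma-\E F_\sigma-\Lambda F)+(U_\sigma F_\sigma-BF)-(I+G)q.
\]
The last term has norm $\lesssim V/n$. The middle term has mean square at most $\E\|U_\sigma F_\sigma-\E U_\sigma\E F_\sigma\|_2^2$, which is $\lesssim\epsilon^2V/n$ by \eqref{var} and \eqref{varU}. By the Efron--Stein inequality, the first has mean square at most
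\[
\frac1n\E\int\|G_{\sigma_1}(\cdot,y)\psi_{\sigma_1}(y)-G(\cdot,y)F(y)\|_2^2\,P(dy)\lesssim\epsilon^2\frac Vn.
\]
Here we used $\E\|\psi_{\sigma_1}-F\|_2^2\lesssim\epsilon^2$, \eqref{mom1} and \eqref{stab}.
\end{proof}

\subsection{Downward induction over the sample size}

\begin{proof}[Proof of Proposition \ref{prop:prob}]
Extend the sample to an infinite sequence. For $N\ge n$, define $\rho_N$ like $\rho$, with $N$ in place of $n$ and $1+(\theta-1)n/N$ in place of $\theta$. This multiplies $D$ by $n/N$, so $\epsilon$ does not increase. Let $\bar V=V+C_1R^2\log n/n$, with $C_1$ large. For small $c$ we have $\bar V\le2R$. Let $Z_N$ be the maximum over $x,y$ of
\[
\frac{|(G_{\rho_N}-G)(x,y)|}R,\quad\frac{\|(G_{\rho_N}-G)(\cdot,x)\|_2}{V^{1/2}},\quad\frac{\|(G_{\rho_N}-G)(\cdot,x)\|_3}{W^{1/3}},\quad\frac{\|G_{\rho_N}(\cdot,x)\|^2_{L^2(P_N)}}{10^5\bar V},
\]
all set to $\infty$ if $\rho_N$ is not admissible. We claim that
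\begin{equation}\label{ind}
\Prob(Z_N>1/4)\le N^{-\gamma-100}\qquad\text{for all }N\ge n.
\end{equation}
Since $\mathcal X$ is finite and $G_\pi$ is continuous at $\pi=P$, Hoeffding's inequality gives \eqref{ind} for all sufficiently large $N$.

Assume \eqref{ind} for $N+1$. We have $|\rho_N-\rho_{N+1}|(\mathcal X)\le3/N$. By \eqref{stab}, $Z_{N+1}\le1/4$ implies
\[
Z_N\le\frac14+\frac{CR}N+\frac{CR^2}{N\bar V}\le1.
\]
So Lemma \ref{lem:mom} applies with sample size $N$. By \eqref{mom1}, \eqref{stab} and Markov's inequality, each function of the first three types exceeds $1/20$ with probability at most $1/20$. The same holds for the fourth type, because \eqref{one} gives $\E[G_{\rho_N}(X_N,x)^2\one_{Z_N\le1}]\le100V$.

Now let $Z_N\le3$ and replace $X_i$ by $X_i'$. By \eqref{swap}, each function with index $x$ changes by at most
\[
\frac{CR}{N\bar V}\big(|G_{\rho_N}(x,X_i)|+|G_{\rho_N}(x,X_i')|\big).
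\]
For the fourth type this includes the change of the $i$-th summand in the empirical norm, since $\|G_{\rho_N}\|_\infty\le4R$. These changes are at most $CR^2/(N\bar V)\le1$. The functions of the second and fourth types bound the sum of their conditional mean squares by
\[
\varsigma^2=\frac{CR^2}{N\bar V}\le\frac{Cn}{C_1N\log n}.
\]
There are at most $4n^{2C_0}$ functions, and $(N/n)\log n\ge\log N$. For large $C_1$, Lemma \ref{lem:conc} gives \eqref{ind} for $N$. This completes the induction and proves (i).

For (ii), the definition of $F_j$ and \eqref{one} show that $\sqrt nY_{ij}=\theta^{-1}(F_j)_\rho(X_i)$ is the value at $X_i$ of the function $\psi_{\rho-w\delta_{X_i}}$ associated with $F_j$. By \eqref{mom2}, the linear map $B-D$ has norm $\lesssim\epsilon\omega+W/n^2$ on the $m$-dimensional span of the $F_j$. Hence
\[
\sum_{j\in I_r}\|(I+G)(B-D)F_j\|_2^2\lesssim m\bar\kappa_r^2(\epsilon\omega+W/n^2)^2,
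\]
because only $m$ singular values of $I+G$ can contribute. Exchangeability and \eqref{mom3} now give \eqref{exp}. Since $G\phi_j=0$ in the original space, we also have
\begin{equation}\label{T}
\E\|T\|_\HS^2\lesssim m(V/n+\bar\kappa_r^2\omega^2).
\end{equation}

It remains to prove \eqref{hp}. Let $F=(F_j)_{j\in I_r}$ and $e=C_2\sqrt m\big((\bar V\log n/n)^{1/2}+\bar\kappa_r\beta\big)$, with $C_2$ large. As $\bar\kappa_r\le2\kappa$, we have $e\le\sqrt m$ for small $c$. To the family defining $Z_n$, add
\[
e^{-1}\|F_\rho-F\|_2\qquad\text{and}\qquad e^{-1}\|\theta^{-1}F_\rho-F\|_{L^2(P_n)}.
\]
By \eqref{one}, \eqref{mom2} and \eqref{mom3}, each exceeds $1/20$ with probability at most $1/20$.

Suppose that the enlarged maximum is at most $3$. Then $F_\rho$ has norm $\lesssim\sqrt m$ in $L^2(P)$ and in $L^2(P_n)$, and \eqref{res} with $\pi'=P$ gives $|F_\rho|\lesssim(m\bar V)^{1/2}$. Replacing $X_i$ changes $F_\rho$ in both norms by $\lesssim\bar V^{1/2}(|F_\rho(X_i)|+|F_\rho(X_i')|)/n$. The conditional mean squares of these changes sum to $\lesssim m\bar V/n$.

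The empirical norm also changes through its $i$-th summand. Write this norm as $\|H\|_\HS$, where $H$ has rows $H_i=n^{-1/2}(\theta^{-1}F_\rho-F)(X_i)$. Deleting row $i$ lowers it by at most $|H_i|^2/\|H\|_\HS$. The squares of these decrements sum to at most $\max_i|H_i|^2\lesssim m\bar V/n$. Inserting the new row can only raise the norm, and by $\lesssim(m\bar V/n)^{1/2}$. So Lemma \ref{lem:conc} applies with $\varsigma^2\lesssim(C_1^{-1}+C_2^{-2})/\log n$, and \eqref{hp} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Put $\widehat Q=I-\widehat V\widehat V^\top$. The polar decomposition of $\widehat V^\top\Phi$ and the inequality $|1-x|\le|1-x^2|$, $x\ge0$, give
\begin{equation}\label{polar}
\|\widehat Q\Phi\|_\HS\le\sqrt m\,\ell_r\le(1+\|\Phi\|_\op)\|\widehat Q\Phi\|_\HS+\|\Phi^\top\Phi-I\|_\HS.
\end{equation}
The matrix $\Phi^\top\Phi$ has mean $I$ and is a sum of independent positive matrices of norm at most $Lm/n$. The matrix Chernoff inequality \cite[Theorem 1.1]{T12} gives
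\[
\Prob(\|\Phi^\top\Phi-I\|_\op>1/2)\le2me^{-n/(12Lm)}.
\]
Furthermore,
\begin{equation}\label{gram}
\E\|\Phi^\top\Phi-I\|_\HS^2=\frac1n\Big(\int\Pi_r(x,x)^2P(dx)-m\Big)\le\frac{Lm^2}n.
\end{equation}
By bounded differences, $\|\Phi^\top\Phi-I\|_\HS\lesssim m\sqrt{\log n/n}$ with probability at least $1-n^{-\gamma-1}$.

\begin{proof}[Proof of Proposition \ref{prop:det}]
By Weyl's interlacing inequalities, $|\widehat\lambda_j-\theta|>\delta$ for $j\notin I_r$. We have the identity
\[
(\theta-K)Y=\Phi(I-\Phi^\top Y).
\]
Since $|Yz|\ge(1-\tau)|z|/\|\Phi\|_\op$, it gives $|(\theta-K)y|\le2\tau|y|$ on the $m$-dimensional range of $Y$. So $m$ eigenvalues lie within $2\tau$ of $\theta$, and their indices must form $I_r$.

The identity also gives $\|\widehat QY\|_\HS\le(\tau/\delta)\|\widehat Q\Phi\|_\HS\le\|\widehat Q\Phi\|_\HS/4$. Hence $\|\widehat Q\Phi\|_\HS\le\frac43\|Y-\Phi\|_\HS$, and \eqref{polar} implies \eqref{det1}. For \eqref{det2}, combine
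\[
\|QY\|_\HS\le\|Q\widehat V\|_\HS\|Y\|_\op+\|\widehat QY\|_\HS
\]
with $\|Q\widehat V\|_\HS\le\sqrt m\,\ell_r$ and $\|\Phi^\top\Phi-I\|_\HS\le(1+\|\Phi\|_\op)\sqrt m\,\ell_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_3$ be large and put
\[
\eta=\sqrt{m\log n/n}+\beta_r,\qquad\delta=\frac1{8C_3\kappa_r},\qquad\tau_z=C_3(\eta+|z|),\quad z\in\{0,\pm\delta\}.
\]
For small $c$, \eqref{cond} gives $\tau_0\le\delta/4$ and $\tau_z\le1/(4\kappa_r)$. We apply Proposition \ref{prop:prob}(i), with $\gamma+1$ in place of $\gamma$ and $\theta=\theta_r+z$, to the kernels
\[
k^\circ\qquad\text{and}\qquad k^\circ+(1\pm\tau_z)^{-1}\Pi_r.
\]
For the first, $\kappa\le2\kappa_r$ and $\beta\le L^2\beta_r+\delta$. For the other two, $a'_r=\pm1/\tau_z$ and $\kappa=1/\tau_z$, so
\[
R\lesssim\s_1+\s_2+\frac m{\tau_z^2},\qquad\kappa\beta\lesssim\frac{\beta_r+|z|}{\tau_z}+\frac m{n\tau_z^2}+\Big(\frac m{n\tau_z^2}\Big)^2.
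\]
The hypotheses hold in all cases if $C_3$ is large and $c$ is small. We work on the intersection of the resulting events with those for $\Phi^\top\Phi$.

Each $A_z=\theta_r+z-K^\circ$ is invertible and has $p_r$ negative eigenvalues. So $K^\circ$ has no eigenvalue within $\delta$ of $\theta_r$. Let $n_-$ count negative eigenvalues. For $b>0$, the two Schur complements of $\big(\begin{smallmatrix}A_z&\Phi\\\Phi^\top&bI\end{smallmatrix}\big)$ give
\[
n_-(A_z-b^{-1}\Phi\Phi^\top)=p_r+n_-(bI-\Phi^\top A_z^{-1}\Phi).
\]
The left side is $p_r$ for $b=1+\tau_z$ and $p_r+m$ for $b=1-\tau_z$. Therefore
\[
\|I-\Phi^\top A_z^{-1}\Phi\|_\op\le\tau_z.
\]
Proposition \ref{prop:det} with $\theta=\theta_r$ and $\tau=\tau_0$ gives \eqref{eva}. The bound \eqref{eve} follows from \eqref{det1} and \eqref{hp}. The bound \eqref{ms} follows from \eqref{det1}, \eqref{exp}, \eqref{T} and \eqref{gram}, since $\ell_r\le1+\sqrt L$ on the exceptional event.

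For later use, note that $A_0^{-1}-A_\delta^{-1}\succeq(\delta/2)A_0^{-2}$. Hence, on the same event,
\begin{equation}\label{Yop}
\|Y\|_\op^2\le2(\tau_0+\tau_\delta)/\delta\lesssim1.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[The linear term]\label{lem:lin}
Let $H$ be a symmetric kernel with $H\Pi_r=0$ and $|H|\le n$. Let $\zeta=(\zeta_j)_{j\in I_r}$ satisfy $\Pi_r\zeta_j=0$ and $|\zeta|\le n$. Put $T^0_{ij}=n^{-1/2}\big(n^{-1}\sum_{l\ne i}H(X_i,X_l)\phi_j(X_l)+\zeta_j(X_i)\big)$. If $Lm/n$ is small and $\Omega\subset\{\Phi^\top\Phi\succeq I/2\}$ has probability at least $1-n^{-10}$, then
\[
\E\|QT^0\|_\HS^2\one_\Omega\ge\frac1{4n}\int\Pi_r(y,y)\|H(\cdot,y)\|_2^2\,P(dy)+\frac12\|\zeta\|_2^2-n^{-6}.
\]
\end{lemma}

\begin{proof}
If $\mathcal I$ denotes the integral, then $\E\|T^0\|_\HS^2=(n-1)n^{-2}\mathcal I+\|\zeta\|_2^2$. With $\phi=(\phi_j)_{j\in I_r}$,
\[
\Phi^\top T^0=\frac1{n^2}\sum_{i\ne l}H(X_i,X_l)\phi(X_i)\phi(X_l)^\top+\frac1n\sum_i\phi(X_i)\zeta(X_i)^\top.
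\]
The first sum is a degenerate U-statistic and the second is centered. So $\E\|\Phi^\top T^0\|^2_\HS\le C(Lm/n)\E\|T^0\|_\HS^2$. Now use $\|QT^0\|_\HS^2\ge\|T^0\|_\HS^2-2\|\Phi^\top T^0\|_\HS^2$ on $\Omega$, and $\|T^0\|_\HS\le n^2$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $G$ and $D$ for $k'=k^\circ$ and $\theta=\theta_r$. With $H=G$ and $\zeta_j=(I-\Pi_r+G)(D\phi_j)$, we have $QT=QT^0$. Combining \eqref{det2}, \eqref{exp}, \eqref{gram}, \eqref{Yop} and Lemma \ref{lem:lin} gives
\begin{equation}\label{low}
(\E\ell_r^2)^{1/2}\ge\frac1C\Big(\sqrt{\frac{\mathbf v}n}+\frac{\|\zeta\|_2}{\sqrt m}\Big)-C\,\mathrm{rem},
\end{equation}
where
\[
\mathbf v=\frac1m\int\Pi_r(x,x)\Big(\Pi_r(x,x)-1+\sum_{s\ne r}a_s^2\Pi_s(x,x)\Big)P(dx).
\]
The constant $C$ does not change when $c$ is decreased, while $\epsilon\lesssim\sqrt c$. The upper bounds in (i) and (ii) follow from \eqref{ms}.

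(i) Here $\omega=0$ and $\mathbf v=\s_2-1\ge\s_2/2$. Also $\bar\kappa_rW/n^2\le\kappa_r\s_1\s_2/n^2\le\s_2/n$. So $\mathrm{rem}\lesssim\sqrt c\sqrt{\s_2/n}$, and \eqref{low} gives the claim.

(ii) Let $y_0$ be a uniform sign. Let $y_1,y_2,\dots$ take the values $0,\sqrt2,-\sqrt2$ with probabilities $1/2,1/4,1/4$, all variables being independent. Let $P$ be their law on the compact product space. Write $\alpha_l=\lambda_l/(\mu_r-\lambda_l)$ for $l\notin I_r$. Let $S$ be a set of $m$ indices that attains $\bar\kappa_r$, and let $j\mapsto j^*$ be a bijection from $I_r$ to $S$. Define
\[
\phi_j=y_j,\quad\phi_{j^*}=y_0y_j\quad(j\in I_r),\qquad\phi_l=y_l\sqrt{1+\sign(\alpha_l)y_0}\quad(l\notin I_r\cup S).
\]
These functions are orthonormal and bounded by $2$. So $k=\sum_j\lambda_j\phi_j\otimes\phi_j$ satisfies our assumptions with $L=4$. Independence and $\E y_j^4=2$ give $\mathbf v\ge\s_2$ and
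\[
\langle\zeta_j,\phi_{j^*}\rangle=\frac{1+\alpha_{j^*}}n\sum_{l\notin I_r\cup S}|\alpha_l|.
\]
The sum is at least $\s_1-3m\bar\kappa_r$, and $m\bar\kappa_r^2\le2\s_2$. Thus $\|\zeta\|_2/\sqrt m\ge(\bar\kappa_r\s_1-6\s_2)/n$. Since $\mathrm{rem}\lesssim\sqrt c\,(\sqrt{\s_2/n}+\bar\kappa_r\s_1/n)$, the claim follows from \eqref{low}.

(iii) Let $J=\lfloor n^{5/6}\rfloor$, $h=2J/n$ and $g=h^2/A$. Let $\mathcal X$ be the disjoint union of $\mathcal X_+=\{1,\dots,J+1\}$ and $\mathcal X_-=\{1,\dots,J\}\times\{\pm1\}$, each carrying uniform mass $1/2$. Assign the eigenvalue $1$ to the constants and $1-g$ to $\one_{\mathcal X_+}-\one_{\mathcal X_-}$. Assign $1/2$ to the functions of mean zero on $\mathcal X_+$ and to the functions on $\mathcal X_-$ that are odd in the sign. Then $\Pi_3(x,x)\equiv2J=m_3$, so $L=1$. Moreover $\bar\kappa_1=\kappa_1=1/g$ and $\s_p\sim2J$ for $1\le p\le2$, which gives $\kappa_1\beta_1\to A$.

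Write $K=K_0-g\chi\chi^\top$, where $\chi_i=\pm n^{-1/2}$ for $X_i\in\mathcal X_\pm$. The matrix $K_0$ is block diagonal. Its kernel is $1+(J+1)\one_{a=a'}$ on $\mathcal X_+$ and $2+J\one_{a=a'}\varepsilon\varepsilon'$ on $\mathcal X_-$. Let $p_a$ be the number of observations in cell $a$, divided by its mean. On $\mathcal X_-$, let $q_a$ be $h$ times the sum of their signs. Write $\av$ for the average over the cells of one half. Direct substitution shows that $1/(2z-p_a)$ on $\mathcal X_+$ and $1+\varepsilon q_a/(2z-p_a)$ on $\mathcal X_-$ give eigenvectors of $K_0$ with eigenvalue $z$ if, respectively,
\[
\av\frac p{2z-p}=1\qquad\text{and}\qquad\av\Big(p+\frac{q^2}{2z-p}\Big)=z.
\]
The central moments of $p_a$ of orders $2,3,4$ are $h,h^2,3h^2$ up to $o(h^2)$, and $\E[q_a^2\mid p_a]=hp_a$. By the Efron--Stein inequality, the average of a fixed polynomial in $(p,q)$ is within $O_\Prob(n^{-1/2})=o_\Prob(h^2)$ of its mean. With probability tending to one, all $|p_a-1|$ and $|q_a|$ are at most $\sqrt h\log n$. Expand to total degree four in $(p-1,q)$. For $z=1+h+xh^2$, uniformly in $|x|\le2$, we find
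\[
\av\frac p{2z-p}=1+2(1-x)h^2+o_\Prob(h^2),\qquad\av\Big(p+\frac{q^2}{2z-p}\Big)=1+h+o_\Prob(h^2).
\]
So $K_0$ has eigenvalues $z_\pm$ with $z_+-z_-=(1+o_\Prob(1))h^2$. Their unit eigenvectors $v_\pm$ are within $o_\Prob(1)$ of the normalized indicators of the two halves. Finally,
\[
(z_\pm-\widehat\lambda_1)\langle v_\pm,\widehat v_1\rangle=g\langle v_\pm,\chi\rangle\langle\chi,\widehat v_1\rangle.
\]
With probability tending to one, $\ell_1\le1/10$ implies $|\langle v_\pm,\widehat v_1\rangle|\ge1/2$. As $|\langle\chi,\widehat v_1\rangle|\le\ell_1+o_\Prob(1)$, we then have $z_+-z_-\le4g(\ell_1+o_\Prob(1))$, that is, $\ell_1\ge A/4-o_\Prob(1)$.
\end{proof}

\section{Proof of the bounds for the sphere}\label{sec:sphere}

In this section $k=k_t$ is not rescaled, and constants depend only on $d$ and $r$. We do not compute the eigenvalue shift. Instead, we increase the mass of the empirical measure until the top eigenvalue is within order $t$ of $1$.

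\begin{proof}[Proof of Theorem \ref{thm:sphere}(i)]
Let $\varepsilon=C_5\sqrt{v\log n/n}$. The constants $C_4$ (introduced below), $C_5$ and $c$ are chosen in this order, so that $\varepsilon$ is small. Let $h_x=k_{t/2}(\cdot,x)$ and let $H$ be the operator with kernel $k_{t/2}$. The operator with kernel
\[
S(y,y')=\frac1n\sum_ih_{X_i}(y)h_{X_i}(y')
\]
has the same non-zero eigenvalues as $K$. We set $\widehat\lambda_j=0$ for $j>n$.

\emph{Step 1: Comparison of kernels.} By Hamilton's inequality \cite{H93}, a positive solution $f$ of the heat equation on a compact manifold with non-negative sectional curvature and parallel Ricci tensor satisfies $\nabla^2\log f\succeq-1/(2s)$ at time $s$. Integrating along great circles shows that $\log h_y$ and $\log k(\cdot,y)$ are $C/t$-Lipschitz. Moreover, the probability density $q=h_yh_{y'}/k(y,y')$ satisfies $q(x)\ge q(x_0)e^{-\operatorname{dist}(x,x_0)^2/t}$, where $x_0$ is a maximizer. Hence $q\le Ct^{-d/2}\le Cv$.

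Let $\mathcal N$ be a net of mesh $n^{-3}$ and polynomial size. Bernstein's inequality for $\int q\,dP_n$, a union bound over $\mathcal N^2$ and the Lipschitz bounds show that
\[
\Omega_0=\{(1-\varepsilon)k\le S\le(1+\varepsilon)k\text{ pointwise}\}
\]
has probability at least $1-n^{-100}$.

\emph{Step 2: The landscape transform.} Let $b\ge0$ with $b\widehat\lambda_1<1$. Put
\[
\rho=bP_n,\qquad\Theta=(I-bS)^{-1},\qquad u=\Theta1,\qquad F=(I-k\rho)^{-1}1=Hu\ge1.
\]
Suppose that $\Omega_0$ holds and $|F/M-1|\le\varepsilon$ everywhere, for some $1\le M\le2/t$. Since $u=1+b\int h_xF(x)P_n(dx)$ and $\int h_xP_n(dx)=S1$, we have $u=(1+O(\varepsilon))(1+bM)$. Applying $H$ gives
\begin{equation}\label{b}
u=(1+O(\varepsilon))M,\qquad b+M^{-1}=1+O(\varepsilon).
\end{equation}
From $bSu=u-1$ we get the identity
\[
\langle uf,(I-bS)uf\rangle=\frac b2\iint S(y,y')u(y)u(y')(f(y)-f(y'))^2\,dP\,dP+\int uf^2\,dP.
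\]
Thus $u(I-bS)u$ lies between the two multiples $(1\pm C\varepsilon)M^2$ of $\mathcal B=b(I-k)+M^{-1}$ in the sense of forms. Inversion and the min-max principle give
\begin{equation}\label{comp}
\|\Theta-\mathcal B^{-1}\|_\op\le C\varepsilon M,\qquad1-b\widehat\lambda_j=(1+O(\varepsilon))\big(b(1-\lambda_j)+M^{-1}\big)\quad\text{for all }j.
\end{equation}
By \eqref{b}, the last expression is at least a constant times $1-\lambda_j+t$. Von Neumann's trace inequality yields
\begin{equation}\label{trace}
\int\|\Theta h_x\|_2^2P(dx)=\tr(H^2\Theta^2)\le C\sum_j\frac{\lambda_j}{(1-\lambda_j+t)^2}\le C_dv.
\end{equation}

\emph{Step 3: The landscape is flat.} Let $Z(b,M)$ be the maximum over $x\in\mathcal N$ of
\[
\frac{\|\Theta h_x\|_2}{C_4\sqrt v}\qquad\text{and}\qquad\frac{|F(x)/M-1|}\varepsilon,
\]
both set to $\infty$ if $b\widehat\lambda_1\ge1$. Let $Z^*(b,M)$ be the supremum over the whole sphere. As $\Theta$ preserves positivity, $\log F$ and $\log\|\Theta h_x\|_2$ are $C/t$-Lipschitz. So $Z^*\le Z+1/100$ whenever $Z\le3$. Call $(b,M)$ \emph{good} if $\Prob(Z(b,M)>1/4)\le n^{-100}$. The pair $(0,1)$ is good for large $C_4$.

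We claim that if $(b,M)$ is good and $1\le M\le1/t$, then $(b+1/n,M')$ is good for some $1\le M'\le2M$. By \eqref{b}, $b'=b+1/n\le2$.

The kernel $G_\rho=(I-k\rho)^{-1}k$ equals $\langle h_y,\Theta h_x\rangle$. The relations \eqref{res}--\eqref{swap} hold for it, where admissibility now means that the spectral radius of $k\rho$ is below $1$. We may use the norm $\|H^{-1}\cdot\|_2$ in them, for which $G_\rho(\cdot,x)$ has norm $\|\Theta h_x\|_2$. Where $Z\le3$, we have
\[
\|G_\rho\|_\infty+\|G_\rho(\cdot,x)\|_2^2+\|G_\rho(\cdot,x)\|_{L^2(\rho)}^2\le Cv,
\]
with $C$ depending on $C_4$. There, replacing $X_i$ by $X'_i$ changes $\|\Theta h_x\|_2/\sqrt v$ and $F(x)/M$ by at most
\begin{equation}\label{inc}
\frac{Cb}n\big(G_\rho(x,X_i)+G_\rho(x,X'_i)\big)\le\frac{Cv}n.
\end{equation}
The conditional mean squares of these changes sum to at most $Cv/n$. Increasing $b$ by $1/n$ also changes both quantities by at most $Cv/n$, which is much smaller than $\varepsilon$.

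Consequently, $\Omega=\Omega_0\cap\{Z^*(b',M)\le0.3\}$ has probability at least $1-2n^{-100}$. This event is invariant under a joint rotation of the sample. So, with $F$ and $\Theta$ now taken at $b'$, the number $M'=\E[F(x)\mid\Omega]$ does not depend on $x$. On $\Omega$ we have $Z^*(b',M')\le1$. The Efron--Stein inequality for $F(x)\one_\Omega$ and \eqref{inc} give
\[
\E[(F(x)/M'-1)^2\one_\Omega]\le Cv/n.
\]
By the same invariance, $\E[\|\Theta h_x\|_2^2\one_\Omega]$ equals its average over $x$. By \eqref{trace} it is at most $C_dv$, where $C_d$ does not depend on $C_4$. For large $C_4$ and $C_5$, each function defining $Z(b',M')$ therefore exceeds $1/20$ with probability at most $1/20$. Lemma \ref{lem:conc}, with $\varsigma^2=Cv/(n\varepsilon^2)=C/(C_5^2\log n)$, proves the claim.

Since $b$ stays below $2$, the iteration ends at a good pair with $1/t<M\le2/t$. We fix this pair. By \eqref{b}, $1/3\le b\le2$. From now on let $\Omega=\Omega_0\cap\{Z^*(b,M)\le1\}$.

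\emph{Step 4: Upper bounds.} On $\Omega$, \eqref{comp} gives $\widehat\lambda_1-\widehat\lambda_j=1-e^{-t\nu_r}+O(\varepsilon t)$ for $j\in I_r$. This is the eigenvalue bound.

For $\phi$ in the $r$-th eigenspace, put $\phi_\rho=(I-k\rho)^{-1}\phi=\mu_r^{-1/2}H\Theta\phi$. The map $\phi\mapsto\E[\phi_\rho\mid\Omega]$ commutes with $O(d+1)$. The spaces of spherical harmonics are absolutely irreducible and pairwise inequivalent. By Schur's lemma the map is multiplication by a number $\alpha$, and \eqref{comp} gives
\[
\alpha=\big(b(1-\mu_r)+M^{-1}\big)^{-1}+O(\varepsilon M).
\]
Let $\|\phi\|_2=1$. By positivity, $|\phi_\rho|\le\|\phi\|_\infty F\le CM$ on $\Omega$, so \eqref{inc} also bounds the increments of $\phi_\rho(x)/M$. The Efron--Stein inequality gives
\[
\E[(\phi_\rho(x)-\alpha\phi(x))^2\one_\Omega]\le CM^2v/n
\]
for every $x$. Replacing $X_i$ by an independent copy changes $\phi_\rho$ by at most $CMv/n$ uniformly. So the same bound holds at $x=X_i$, and
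\[
\E\big\|(I-bK)^{-1}\Phi-\alpha\Phi\big\|_\HS^2\one_\Omega\le CM^2v/n.
\]
Since $M\asymp1/t$, \eqref{comp} shows that on $\Omega$ the eigenvalues $(1-b\widehat\lambda_j)^{-1}$, $j\notin I_r$, are at distance at least $M/C$ from $\alpha$. Hence $\E\|\widehat Q\Phi\|_\HS^2\le Cv/n$. Now \eqref{polar} and \eqref{gram} give $\E\ell_r^2\le Cv/n$.

\emph{Step 5: The lower bound.} On $\Omega_0$ we have $\|K\|_\op\le2$. Write $\Phi=\widehat VO+E$ with $\|E\|_\HS=\sqrt m\,\ell_r$. As $\operatorname{ran}\widehat V$ is invariant under $K$, we get $\|QK\Phi\|_\HS\le4\sqrt m\,\ell_r$. The kernel $k-\mu_r\Pi_r$ has constant diagonal, so $QK\Phi=QT^0$, where $T^0$ is built from this kernel and $\zeta=0$. Lemma \ref{lem:lin} gives
\[
\E\ell_r^2\gtrsim\frac1n\sum_{s\ne r}m_s\mu_s^2\gtrsim\frac1{nt^{d/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(ii)]
We use the usual argument with unusually dense regions. Let $N=nt^{d/2}$ and $J=m_1+\dots+m_r$. Fix $A>1$ and $J$ disjoint closed caps. Each cap contains $n^{1-o(1)}$ disjoint balls of radius $\sqrt t$. Each ball holds at least $AN$ observations with probability at least $e^{-C_AN}=n^{-o(1)}$. These events are negatively correlated. By Chebyshev's inequality, every cap contains such a ball with probability tending to one.

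Compress $K$ to the normalized indicator vectors of these $J$ balls. Since $k\ge ct^{-d/2}$ at distances up to $2\sqrt t$, the diagonal entries are at least $cA$. The other entries tend to zero. As $A$ is arbitrary, $\widehat\lambda_J\to\infty$ in probability. On the other hand, $N\ge1$ gives
\[
\E\|K\Phi\|_\HS^2\le C\,\E\Big(\frac1n\sum_lk(X_1,X_l)\Big)^2\le C.
\]
Therefore $\|\widehat V^\top\Phi\|_\HS\le\|K\Phi\|_\HS/\widehat\lambda_J\to0$ in probability. Since $\|\Phi\|_\HS^2=m_r$, it follows that $\ell_r^2\to2$.
\end{proof}

\end{document}
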